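\documentclass[a4paper, 11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newcommand{\op}[1]{\operatorname{\text{\rm #1}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Branch sets of two-valued functions need not be subanalytic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krummel proved that the branch set of a two-valued Dirichlet minimizer, $C^{1,\mu}$ harmonic function, or $C^{1,\mu}$ area-stationary graph is real analytic on an open dense subset. He proposed that the whole branch set might be a real analytic variety. We show that even the weakest natural form of this proposal is false. In each of the three classes and each dimension $n \geq 3$, we construct an example whose branch set lies in no subanalytic set of dimension $n-2$. The branch set consists of four real analytic pieces forming two cusps. At distance $t$ from the tip, each cusp has half-width $t \exp(-(1+o(1)) \sqrt{\log(1/t)})$. The area-stationary example is a stable minimal hypersurface in Euclidean space.
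\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:intro}

Let $\Omega \subseteq \R^n$ be open and let $\mathcal{A}_2(\R^m)$ be the space of unordered pairs of points of $\R^m$. The \textit{branch set} $\B_{\bu}$ of a function $\bu : \Omega \to \mathcal{A}_2(\R^m)$ is the set of points having no neighborhood on which $\bu$ splits into two single-valued $C^1$ functions. We call $\bu$ \textit{symmetric} if its two values always add up to zero. This paper concerns the three classes studied in~\cite{Kru}. \\

\noindent \textbf{(a) Dirichlet energy minimizers.} Here $\bu \in W^{1,2}(\Omega;\mathcal{A}_2(\R^m))$, and no compactly supported modification of $\bu$ lowers $\int |D\bu|^2$. \\

\noindent \textbf{(b) $C^{1,\mu}$ harmonic functions.} Here $\bu \in C^{1,\mu}(\Omega;\mathcal{A}_2(\R^m))$ for some $\mu \in (0,1)$, and away from $\B_{\bu}$ it is locally a pair of harmonic functions. \\

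\noindent \textbf{(c) $C^{1,\mu}$ functions with area-stationary graphs.} Here $\bu \in C^{1,\mu}(\Omega;\mathcal{A}_2(\R^m))$, and its graph, counted with multiplicity, is a stationary varifold in $\Omega \times \R^m$. \\

These classes model multiplicity two branch points of minimal submanifolds. The bound $\dim \B_{\bu} \leq n-2$ is due to Almgren~\cite{Alm} for (a) and to Simon and Wickramasekera~\cite{SW} for (b) and (c). Krummel and Wickramasekera~\cite{KW1,KW2} proved countable $(n-2)$-rectifiability; see also~\cite{DMSV,Sta}. Krummel~\cite{Kru} showed that $\B_{\bu}$ is a real analytic submanifold near each point at which Almgren's frequency, restricted to $\B_{\bu}$, is continuous. He denoted the remaining closed, nowhere dense part of $\B_{\bu}$ by $\mathcal{J}_{\bu}$. Guided by holomorphic examples and by nodal sets of harmonic functions, he raised two conjectures for all three classes. The first is that $\B_{\bu}$ is a real analytic variety. The second is that $\mathcal{J}_{\bu}$ is $\mathcal{H}^{n-2}$-null, or even of dimension at most $n-3$.

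The first conjecture cannot be taken literally. Taubes and Wu~\cite{TW} found homogeneous harmonic examples branching along the four rays through the vertices of a tetrahedron. Franceschini, Mazzeo and Minter~\cite{FMM} constructed minimal graphs with the same branch set. That set is not a variety, but it is semialgebraic and lies in a union of four lines. So these examples leave open whether branch sets belong to real analytic geometry at all: is $\B_{\bu}$ always subanalytic, or at least contained in a variety of its own dimension? (If the domain may carry an arbitrary smooth metric, wild behavior is less surprising; compare~\cite{CH}.) We show that the answer is no.

\begin{thm} \label{mainthm}
Let $n \geq 3$. In each of the classes (a), (b) and (c) there is a symmetric two-valued function $\bu$ on a ball $B \subset \R^n$ centered at the origin such that
\begin{equation} \label{branchset}
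	\B_{\bu} = \{ X \in B : x_3 = 0, \ |x_1| = w(|x_2|) \},
\end{equation}
where $w$ is continuous and nondecreasing, $w(0) = 0$, and
\begin{equation} \label{law}
	w(t) = t \exp \left( -(1+o(1)) \sqrt{\log(1/t)} \right) \quad \text{as } t \downarrow 0 .
\end{equation}
One can take $m = 3$ in case (a) and $m = 1$ in cases (b) and (c). The set $\B_{\bu} \cap \{x_2 \neq 0\}$ is a real analytic submanifold. In case (c) the graph of $\bu$ is, away from its branch points, a stable immersed minimal hypersurface.
\end{thm}

The width in (\ref{law}) is $o(t)$, yet for every $\tau > 0$ it is eventually larger than $t^{1+\tau}$. No Puiseux series behaves in this way, and we obtain:

\begin{cor} \label{maincor}
For each $\bu$ in Theorem \ref{mainthm}, there is no neighborhood of the origin in which $\B_{\bu}$ is contained in a subanalytic set of dimension at most $n-2$. In particular, $\B_{\bu}$ is not subanalytic and lies in no real analytic variety of dimension $n-2$. When $n = 3$, it is not even contained near the origin in a finite union of $C^{1,\tau}$ curves, for any $\tau > 0$.
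\end{cor}

Thus the analyticity proved in~\cite{Kru} can break down completely at $\mathcal{J}_{\bu}$, even for the flat Laplacian and the Euclidean area functional. This disposes of the first conjecture. We do not settle the second one. Our examples are consistent with it, since $\mathcal{J}_{\bu}$ has dimension $n-3$ in each of them.

The examples come from the thin obstacle problem. Its solutions $u$ give two-valued functions $\{\pm u\}$, as observed in~\cite{KW1} for the Laplacian and by Focardi and Spadaro~\cite{FoS} for the minimal surface equation. We pass from (b) to (a) by differentiation, using a theorem of Stanbury~\cite{Sta}.

Slow convergence at singular free boundary points is a known phenomenon. Figalli and Serra~\cite{FiS} constructed ``anomalous'' points of the classical obstacle problem at which no power rate holds. Fern\'andez-Real and Jhaveri~\cite{FJ} studied the corresponding set in the thin problem, and Colombo, Spolaor and Velichkov~\cite{CSV} proved a general logarithmic upper bound for the rate. The origin in our examples is a point of this kind. Rates of the shape $\exp(-c \sqrt{\log(1/t)})$ also occur in the work of Herrero and Vel\'azquez~\cite{HV} on the Stefan problem. Our contribution is a construction that covers the linear and the nonlinear equation at once, the exact law (\ref{law}), and its consequences for branch sets.

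The proof goes as follows. In Section~\ref{sec:construction} we solve a periodic thin obstacle problem in a slab in $\R^3$, with data that make the solution monotone in two directions. We then raise the data until the contact set is about to pinch off at the origin. The contact set is then a thin strip $\{|x| \leq w(|y|)\}$, which carries a measure of mass $m(t) = t^2 M(t)$ per unit length at $y = t$. In Section~\ref{sec:partI} we show that at scale $t$ the coefficient of $y^2$ in the solution is essentially $-\cC(t)$, where $t\cC' = 2M$. The solution vanishes along the strip, so this term must cancel the logarithmic potential of the nearby mass. Hence $2M \log(t/w) \approx \cC$. Since also $\log(t/w) \approx \frac12 \log(1/\cC)$, we arrive at an ordinary differential equation for $\cC$. It is justified and solved in Section~\ref{sec:partII}. Section~\ref{sec:proof} returns to two-valued functions.

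\section{Thin obstacle problems and blow-ups} \label{sec:prelims}

Until Section~\ref{sec:proof} we work in $\R^3$. We write $X = (x,y,z)$, $\Pi = \{z = 0\}$, $B_r = B_r(0)$, and
\begin{equation*}
	\|v\|_r = \left( \frac{1}{|B_r|} \int_{B_r} v^2 \right)^{1/2} .
\end{equation*}
For a function that is even in $z$, the value of $v_z$ on $\Pi$ means the limit from $z > 0$.

\begin{defn}
Let $\delta \in [0,1/4]$ and let $F : \R^3 \to \R$ be smooth and rotationally invariant with $|D^2F - I| \leq \delta$. A \textit{$\delta$-solution} is a function $v \in W^{1,2}_{\rm loc}$ that is even in $z$, nonnegative on $\Pi$, and minimizes $\int F(Dv)$ under compactly supported variations that keep it nonnegative on $\Pi$. Its \textit{contact set} is $\Lambda_v = \Pi \cap \{v = 0\}$.
\end{defn}

A $0$-solution is a solution of the Signorini problem. If $v$ is a $\delta$-solution, then so is $v(r\,\cdot)/K$ for all $r,K > 0$, with a rescaled integrand. We can write $DF(P) = a(P)P$ with $|a - 1| \leq \delta$. We use the following standard facts about variational inequalities (see~\cite{KS}).

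\begin{enumerate}
\item[(S1)] A $\delta$-solution $v$ is continuous and $\op{div} DF(Dv) \leq 0$. Off $\Lambda_v$ it is smooth and equality holds. In particular $v_+$ and $v_-$ are subsolutions of $\op{div}(a(Dv) D\,\cdot) = 0$, so $\sup_{B_{1/2}} |v| \leq C\|v\|_1$.

\item[(S2)] Suppose that in some domain $\op{div} DF(D\phi) \leq 0$ and $\phi \geq 0$ on $\Pi$. If $\phi \geq v$ on the boundary of the domain, then $\phi \geq v$ inside.

\item[(S3)] Suppose that the solutions $v_j$ are locally bounded in $L^2$ and $a_j(Dv_j) \to 1$ locally uniformly. Then a subsequence converges to a $0$-solution, locally uniformly and weakly in $W^{1,2}_{\rm loc}$.
\end{enumerate}

We also quote two deeper results.

\begin{thm}[\cite{Caf} for $\delta = 0$; \cite{DS}, see also \cite{FoS}] \label{regthm}
A locally Lipschitz $\delta$-solution is locally of class $C^{1,\beta}$ up to $\Pi$ from either side, for some $\beta > 0$.
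\end{thm}

\begin{thm}[\cite{ACS,GP,FrS}] \label{linthm}
Let $v \not\equiv 0$ be a $0$-solution in a ball centered at the origin.
\begin{enumerate}
\item[(i)] The frequency $r \int_{B_r} |Dv|^2 / \int_{\partial B_r} v^2$ is nondecreasing in $r$. Equivalently, the logarithm of the mean of $v^2$ over $\partial B_r$ is convex in $\log r$. The frequency is constant only if $v$ is homogeneous. Its limit as $r \downarrow 0$ is the degree of a nonzero homogeneous $0$-solution obtained by blowing up $v$. For entire $v$ with bounded frequency, the analogous statement holds as $r \to \infty$.
\item[(ii)] If $v$ is homogeneous of degree in $(0,3)$, then $v$ is a positive multiple of $-|z|$, or a positive multiple of $\op{Re}(e \cdot X + i|z|)^{3/2}$ with $e$ a unit vector in $\Pi$, or a harmonic polynomial of degree two.
\end{enumerate}
\end{thm}

The absence of degrees in $(2,3)$ in part (ii) is due to Franceschini and Savin~\cite{FrS}. The next three lemmas are elementary. The first makes Theorem \ref{regthm} applicable to every $\delta$-solution.

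\begin{lemma} \label{liplemma}
If $v$ is a $\delta$-solution in $B_1$, then $\sup_{B_{1/2}} |Dv| \leq C \sup_{B_1} |v|$, where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Assume that $\sup_{B_1} |v| \leq 1$. For $(x_0,y_0,0) \in B_{3/4}$ the function
\begin{equation*}
	-16 \left( (x-x_0)^2 + (y-y_0)^2 - 4z^2 + 2z \right)
\end{equation*}
is a subsolution. It lies below $v$ on the boundary of the upper half ball of radius $1/4$ about $(x_0,y_0,0)$. Hence $v \geq -32|z|$ in $B_{3/4}$.

Let $X \in B_{1/2}$ and $d = \op{dist}(X,\Lambda_v)$. By the interior gradient estimate we may assume that $0 < d < 1/100$. Let $X_0 \in \Lambda_v$ be a point nearest to $X$. In $B_{4d}(X_0)$ the function $v + 128d$ is a nonnegative supersolution, and its value at $X_0$ is $128d$. The weak Harnack inequality bounds its mean over $B_{3d}(X_0)$ by $Cd$. Since $v_+$ is a subsolution, $|v| \leq Cd$ in $B_{2d}(X_0)$. The interior gradient estimate in $B_d(X)$ gives $|Dv(X)| \leq C$.
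\end{proof}

\begin{lemma} \label{barrierlemma}
If $v$ is a $\delta$-solution near $\overline{B}_\rho$ and $v(0) > 0$, then
\begin{equation} \label{nondeg}
	\sup_{B_\rho} \, (v + c|z|) \geq \frac{c\rho}{100} \quad \text{for every } c > 0 .
\end{equation}
\end{lemma}
\begin{proof}
The function $\phi = \frac{c}{100\rho}(x^2+y^2-4z^2)$ is a supersolution and is nonnegative on $\Pi$. On $\partial B_\rho$ it satisfies $\phi \geq \frac{c\rho}{100} - c|z|$. If (\ref{nondeg}) fails, then (S2) gives $v(0) \leq \phi(0) = 0$.
\end{proof}

The validity of (\ref{nondeg}) for all small $\rho$ is preserved by the rescalings $v(r\,\cdot)/K$. For each $\rho$ the inequality also passes to uniform limits. It rules out an expansion $v = -c|z| + o(|X|)$ with $c > 0$.

\begin{lemma} \label{doublinglemma}
There is $\delta_0 > 0$ with the following property. If $v$ is a $\delta_0$-solution in $B_1$ and $\|v\|_1 \leq 2^{5/2} \|v\|_{1/2}$, then $\|v\|_{1/2} \leq 2^{5/2} \|v\|_{1/4}$.
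\end{lemma}
\begin{proof}
Otherwise (S3) yields a $0$-solution $v$ with $\|v\|_{1/2} = 1$, $\|v\|_1 \leq 2^{5/2}$ and $\|v\|_{1/4} \leq 2^{-5/2}$. Let $h(s)$ be the mean of $v^2$ over $\partial B_s$. By Theorem \ref{linthm}(i) and the Cauchy--Schwarz inequality,
\begin{equation*}
	1 = 3\int_0^1 s^2 h(s/2) \, ds \leq 3\int_0^1 s^2 \sqrt{h(s/4) h(s)} \, ds \leq \|v\|_{1/4} \|v\|_1 \leq 1 .
\end{equation*}
So equality holds throughout, and $\log h$ is affine in $\log s$. Thus $v$ is homogeneous, and its degree is $5/2$. This contradicts Theorem \ref{linthm}(ii).
\end{proof}

\section{Construction of the solution} \label{sec:construction}

We treat the Laplacian and the minimal surface operator together. Let $F_0(P) = |P|^2/2$. Fix a smooth function $\chi$ with $\chi = 1$ on $[0,1]$ and $\chi = 0$ on $[2,\infty)$. For small $\lambda > 0$ set
\begin{equation*}
	F_\lambda(P) = \frac{|P|^2}{2} + \chi(\lambda |P|^2) \left( \frac{\sqrt{1+\lambda^2 |P|^2} - 1}{\lambda^2} - \frac{|P|^2}{2} \right) .
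\end{equation*}
Then $|D^2F_\lambda - I| \leq C\lambda$. Moreover
\begin{equation} \label{cubic}
	|D^2F_\lambda(P) - I| \leq C|P|^2, \qquad |DF_\lambda(P) - P| \leq C|P|^3 .
\end{equation}
For $\lambda > 0$ and in the range $|Dv| \leq \lambda^{-1/2}$, the equation $\op{div} DF_\lambda(Dv) = 0$ is the minimal surface equation for $\lambda v$.

Let $S = (\R/2\pi\mathbb{Z})^2 \times (-1,1)$. Given $\varepsilon \in (0,1)$ and $b \in \R$, let $u_b$ be the unique minimizer of $\int_S F_\lambda(Dv)$ among functions with $v \geq 0$ on $\Pi$ and
\begin{equation*}
	v = 1 - \cosh 1 \, \cos x + \varepsilon \cos y + b \quad \text{on } \{z = \pm 1\} .
\end{equation*}
By uniqueness, $u_b$ is even in each of $x$, $y$ and $z$. By (S2),
\begin{equation} \label{bdep}
	u_b \leq u_{b'} \leq u_b + (b'-b) \quad \text{for } b \leq b' .
\end{equation}

\begin{lemma} \label{monolemma}
The function $u_b$ is nondecreasing in $x \in [0,\pi]$ and nonincreasing in $y \in [0,\pi]$.
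\end{lemma}
\begin{proof}
Let $s \in (0,\pi)$. In the region $\{s < y < s+\pi\}$, compare the two solutions $u_b(x,y,z)$ and $u_b(x,2s-y,z)$. They agree on $\{y = s\}$ and, by periodicity, on $\{y = s+\pi\}$. On $\{z = \pm 1\}$ the first is the smaller, because
\begin{equation*}
	\cos y - \cos(2s-y) = -2 \sin s \, \sin(y-s) \leq 0 .
\end{equation*}
By (S2) it is the smaller everywhere in the region. Given $0 \leq y_1 < y_2 \leq \pi$, take $s = (y_1+y_2)/2$ and $y = y_2$. The argument in $x$ is the same.
\end{proof}

If $b \geq 2$, then the boundary values are positive, and so is $u_b$. If $b \leq -6$, then $u_b$ lies below the supersolution $2 - \cos x - \cos y - 2z^2$, so $u_b(0) = 0$. In view of (\ref{bdep}) we may therefore define
\begin{equation*}
	b^* = \max \{ b : u_b(0) = 0 \} \in [-6,2], \qquad u = u_{b^*} .
\end{equation*}
Apply Lemma \ref{barrierlemma} to $u_b$ and let $b \downarrow b^*$. We find that $u$ satisfies (\ref{nondeg}) for all $\rho \leq 1/2$. The origin is a minimum point of $u|_\Pi$, and $u_z \leq 0$ on $\Pi$. Theorem \ref{regthm} and (\ref{nondeg}) thus give
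\begin{equation} \label{vanish}
	u(0) = 0, \qquad Du(0) = 0 .
\end{equation}

\begin{lemma} \label{limitlemma}
As $(\lambda,\varepsilon) \to 0$, the function $u$ converges locally uniformly to $u^0 = 1 - \cos x \cosh z$.
\end{lemma}
\begin{proof}
Along a subsequence, $b^* \to b_0$. Then $u$ converges to the $0$-solution $v$ with boundary values $1 - \cosh 1 \cos x + b_0$. By uniqueness $v$ is independent of $y$. It vanishes at the origin, satisfies (\ref{nondeg}), and is nondecreasing in $x \in [0,\pi]$. So $\Lambda_v = \{|x| \leq x_0\} \cap \Pi$ for some $x_0 \in [0,\pi]$.

Suppose that $x_0 > 0$. The function $v_x$ is positive and harmonic in $\{0 < x < \pi, \ 0 < z < 1\}$, and it vanishes on $\{0 < x < x_0, \ z = 0\}$. The Hopf lemma gives $v_{xz} > 0$ on the latter set. Since $v_z \leq 0$ on $\Pi$, it follows that $v_z(0) < 0$. This contradicts (\ref{nondeg}).

Hence $x_0 = 0$. A line is removable for bounded harmonic functions, so $v$ is harmonic in $S$ and $v = u^0 + b_0$. Finally $v(0) = 0$ gives $b_0 = 0$.
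\end{proof}

Since $u^0 = \frac12 (x^2 - z^2) + O(|X|^4)$, there is $r_0 \in (0,1/2)$ with $\|u^0\|_{r_0} < 2^{5/2} \|u^0\|_{r_0/2}$. For all sufficiently small $\lambda \geq 0$ and $\varepsilon > 0$, the following hold:
\begin{enumerate}
\item[(i)] $\|u\|_{r_0} < 2^{5/2} \|u\|_{r_0/2}$;
\item[(ii)] $u$ is a $\delta_0$-solution;
\item[(iii)] $\lambda |Du|^2 \leq 1$ on $\{|z| \leq 1/2\}$, by Lemma \ref{liplemma}.
\end{enumerate}
\textit{We fix such $\lambda \geq 0$ and $\varepsilon > 0$, and write $F = F_\lambda$ and $\Lambda = \Lambda_u$.} From now on constants may depend on $u$.

\begin{lemma} \label{blowuplemma}
As $r \downarrow 0$, the functions $u(r\,\cdot)/\|u\|_r$ converge to $c_0(x^2 - z^2)$, locally uniformly and weakly in $W^{1,2}_{\rm loc}$. Here $c_0 > 0$ is a normalizing constant.
\end{lemma}
\begin{proof}
Iterating Lemma \ref{doublinglemma} gives $\|u\|_s \leq C (s/r)^{5/2} \|u\|_r$ for $0 < r \leq s \leq r_0$. By (\ref{vanish}), $a(Du(X)) \to 1$ as $X \to 0$. So by (S3) the rescalings subconverge to an entire $0$-solution $\varphi$. It satisfies $\|\varphi\|_1 = 1$ and $\|\varphi\|_R \leq CR^{5/2}$ for $R \geq 1$. It also inherits from $u$ the symmetries, the monotonicity, the property (\ref{nondeg}), and the value $\varphi(0) = 0$.

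The frequency of $\varphi$ never exceeds $5/2$. By Theorem \ref{linthm}, its limit at infinity is therefore at most $2$. Its limit at zero is not $1$, because of (\ref{nondeg}). That limit is not $3/2$ either, because $\varphi$ is even in $x$ and in $y$. So the frequency is identically $2$, and
\begin{equation*}
	\varphi = \alpha x^2 + \beta y^2 - (\alpha+\beta) z^2 \quad \text{with } \alpha,\beta \geq 0 .
\end{equation*}
Monotonicity in $y$ forces $\beta = 0$, and the normalization determines $\alpha$.
\end{proof}

We record some consequences. First, $\|u\|_{2r}/\|u\|_r \to 4$. Together with Lemma \ref{liplemma} this gives, for $0 < r \leq s \leq r_0$ and for $X$ near the origin,
\begin{equation} \label{growth}
	C^{-1} (s/r)^{11/6} \leq \frac{\|u\|_s}{\|u\|_r} \leq C (s/r)^{5/2}, \qquad |Du(X)| \leq C|X|^{5/6} .
\end{equation}

Next, Lemma \ref{monolemma} shows that $u(0,y,0) = 0$ for all $y$. It also shows that, for $|x|,|y| \leq \pi$,
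\begin{equation} \label{wdef}
	\Lambda = \{ (x,y,0) : |x| \leq w(|y|) \}
\end{equation}
with $w$ nondecreasing. For fixed $\eta > 0$, Lemma \ref{blowuplemma} gives $u(\eta t,t,0) > 0$ when $t$ is small. Hence
\begin{equation} \label{wsmall}
	w(t) = o(t) \quad \text{as } t \downarrow 0, \qquad w(0) = 0 .
\end{equation}

Finally, by Theorem \ref{regthm},
\begin{equation*}
	-\op{div} DF(Du) = \sigma \, \mathcal{H}^2|_\Pi, \qquad \sigma = -2 D_3F(Du(\cdot,0^+)) .
\end{equation*}
The density $\sigma$ is continuous and nonnegative, and it vanishes off $\Lambda$. It is nondecreasing in $y \in [0,\pi]$. Indeed, let $(x,y_1,0) \in \Lambda$ and $0 \leq y_1 < y_2 \leq \pi$. Then $u(x,y_2,z) \leq u(x,y_1,z)$, and both sides vanish at $z = 0$. So $u_z(x,y_2,0) \leq u_z(x,y_1,0)$. The claim follows because $Du = (0,0,u_z)$ on $\Lambda$ and $F$ is convex. Therefore the mass per unit length
\begin{equation*}
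	m(t) = \frac{1}{4\pi} \int_{-\pi}^{\pi} \sigma(x,t) \, dx
\end{equation*}
is nondecreasing on $[0,\pi]$.

The blow-up in Lemma \ref{blowuplemma} is harmonic. Testing the equation with a cutoff function at scale $r$ therefore gives $\int_{\Pi \cap B_r} \sigma = o(r \|u\|_r)$. Since $m$ is monotone,
\begin{equation} \label{msmall}
	m(t) = o(\|u\|_t) \quad \text{as } t \downarrow 0 .
\end{equation}

\section{A priori estimates - Part I: Expansion at the origin} \label{sec:partI}

Fix $r_1 \in (0,r_0/4)$ so small that $w(t) \leq t/1000$ for $t \leq 2r_1$. Let $\nu$ be the restriction of the measure $\frac{1}{4\pi} \sigma \, \mathcal{H}^2|_\Pi$ to $\{|x| \leq \pi, \ |y| \leq r_1\}$. We denote the variable of integration by $X' = (x',y',z')$. The projection of $\nu$ to the $y'$-axis is $m(|y'|) \, dy'$. For $0 < t < r_1/4$ put
\begin{gather*}
	M(t) = \frac{m(t)}{t^2}, \qquad U_t(X) = \int_{\{|y'| \leq 4t\}} \frac{d\nu(X')}{|X-X'|} \geq 0, \\
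	E(t) = t^{3/2} + t^{-2} \int_0^{4t} s M(s) \, ds + t^2 \int_{4t}^{r_1} \frac{M(s)}{s^3} \, ds,
\end{gather*}
where the formula for $M$ is used on all of $(0,r_1]$. Let $Z_0(X) = y^2 - \frac12 (x^2+z^2)$.

\begin{lemma} \label{explemma}
The quantity
\begin{equation*}
	\cC(t) = \int_{\{|y'| \leq t\}} \frac{d\nu}{|y'|^3} = 2 \int_0^{\min\{t,r_1\}} M(s) \, \frac{ds}{s}
\end{equation*}
is finite. There is a constant $\kappa > 0$ such that, as $t \downarrow 0$ and uniformly for $|X| \leq 2t$,
\begin{equation} \label{expansion}
	u(X) = \kappa (x^2 - z^2) - \cC(4t) \left( Z_0(X) + o(t^2) \right) + U_t(X) + O(t^2 E(t)) .
\end{equation}
\end{lemma}
\begin{proof}
In $B_{r_1}$ we have $\Delta u = -4\pi\nu + \op{div} f$, where $f = Du - DF(Du)$. By (\ref{cubic}) and (\ref{growth}), $|f| \leq C|X|^{5/2}$. So $u - \int |X-X'|^{-1} d\nu$ is the sum of a harmonic function and a constant multiple of
\begin{equation} \label{newton}
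	\int_{B_{r_1}} \frac{(X-X') \cdot f(X')}{|X-X'|^3} \, dX' .
\end{equation}
Expand the kernel in (\ref{newton}) in powers of $X$ up to degree three. The term of degree $j$ is harmonic in $X$ and bounded by $C|X|^j |X'|^{-2-j}$, which is integrable against $|X'|^{5/2}$. For $|X'| \geq 2|X|$ the remainder is bounded by $C|X|^4 |X'|^{-6}$. Splitting the integral at $|X'| = 2|X|$ shows that (\ref{newton}) is a harmonic polynomial of degree at most three plus $O(|X|^{7/2})$. Now $u$ and $\nu$ are even in each variable and $u(0) = 0$. It follows that
\begin{equation} \label{rep}
	u(X) = q(X) + \int \left( \frac{1}{|X-X'|} - \frac{1}{|X'|} \right) d\nu(X') + O(|X|^{7/2}),
\end{equation}
where $q$ is a harmonic linear combination of $x^2$, $y^2$ and $z^2$.

For $|X| \leq |X'|/2$ we have
\begin{gather*}
	\frac12 \left( \frac{1}{|X-X'|} + \frac{1}{|X+X'|} \right) = \frac{1}{|X'|} + Z(X,X') + O\left( \frac{|X|^4}{|X'|^5} \right), \\
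	Z(X,X') = \frac{3 (X \cdot X')^2 - |X|^2 |X'|^2}{2|X'|^5} .
\end{gather*}
Use this in (\ref{rep}) on the set $\{|y'| > 4t\}$, recalling that $\nu$ is invariant under $X' \mapsto -X'$. For $|X| \leq 2t$ we obtain
\begin{equation} \label{rep2}
	u(X) = q_t(X) + U_t(X) + O(t^2 E(t)), \qquad q_t = q + \int_{\{|y'| > 4t\}} Z(\cdot,X') \, d\nu(X') .
\end{equation}
By symmetry, $q_t = \alpha(t) x^2 + \beta(t) y^2 - (\alpha(t)+\beta(t)) z^2$.

By (\ref{growth}) and (\ref{msmall}), $t^2 E(t) = o(\|u\|_t)$. The mean of $U_t$ over $B_t$ is at most $Cm(4t)$, which is also $o(\|u\|_t)$. Comparing (\ref{rep2}) with Lemma \ref{blowuplemma} in $L^1(B_t)$, we conclude that
\begin{equation} \label{alphabeta}
	\alpha(t) > 0 \text{ for small } t, \qquad \beta(t) = o(\alpha(t)) .
\end{equation}

On the support of $\nu$, the coefficient of $x^2$ in $Z(X,X')$ is at most $-\frac14 |y'|^{-3}$. Since $\alpha(t)$ stays positive as $t \downarrow 0$, the integral $\int |y'|^{-3} d\nu$ is finite. Consequently $q_t$ converges. By (\ref{alphabeta}) its limit is $\kappa(x^2-z^2)$ for some $\kappa \geq 0$.

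By (\ref{wsmall}), $Z(X,X') = |y'|^{-3} (Z_0(X) + o(|X|^2))$ as $X' \to 0$ in the support of $\nu$. Therefore
\begin{equation*}
	q_t(X) = \kappa (x^2-z^2) - \cC(4t) \left( Z_0(X) + o(|X|^2) \right),
\end{equation*}
and (\ref{expansion}) follows from (\ref{rep2}). If $\kappa$ were zero, we would have $\alpha(t) = (\frac12 + o(1)) \cC(4t)$ and $\beta(t) = -(1+o(1)) \cC(4t)$. That is incompatible with (\ref{alphabeta}).
\end{proof}

The expansion (\ref{expansion}) is useful only if $\cC$ dominates the error terms. To see that it does, we use the strict monotonicity of $u$ in $y$.

\begin{lemma} \label{hopflemma}
There is $c > 0$ such that $u(0,0,t) - u(0,t,t) \geq c \, t^{5/2}$ for all small $t > 0$.
\end{lemma}
\begin{proof}
Let $V = -u_y$ and $A = D^2F(Du)$. Off $\Lambda$ we have $\op{div}(A \, DV) = 0$. Also $V \geq 0$ for $0 \leq y \leq \pi$, and $V = 0$ on $\{y = 0\}$. Since $\varepsilon > 0$, the function $V$ does not vanish identically on either side of $\Pi$. By the strong maximum principle, $V > 0$ in $\{0 < y < \pi\} \setminus \Lambda$.

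Put $R = |X|$, $\rho = (x^2+z^2)^{1/2}$ and $\theta = 1/200$. Let $\mathcal{K} = \{X \neq 0 : \rho \geq \theta R\}$. Near the origin, points of $\mathcal{K}$ are at distance at least $cR$ from $\Lambda$. Interior estimates, (\ref{cubic}) and (\ref{growth}) thus give $|D^k(A - I)| \leq C R^{5/3-k}$ in $\mathcal{K}$ for $k \leq 2$. Consider
\begin{equation*}
	\psi = y \, (\rho^{1/2} - \theta^{1/2} R^{1/2}) .
\end{equation*}
For $y > 0$,
\begin{equation*}
	\Delta \psi = y \left( \tfrac14 \rho^{-3/2} - \tfrac74 \theta^{1/2} R^{-3/2} \right) \geq \tfrac18 \, y R^{-3/2} .
\end{equation*}
The function $\op{div}((A-I) D\psi)$ is odd in $y$, and its gradient is $O(R^{1/6})$ in $\mathcal{K}$. So the function itself is $O(y R^{1/6})$ there. Hence $\op{div}(A \, D\psi) \geq 0$ in $\mathcal{K} \cap \{y > 0\} \cap B_{r_2}$ if $r_2$ is small.

On the part of the boundary of this region inside $B_{r_2}$ we have $\psi = 0 \leq V$. On the part in $\partial B_{r_2}$, the Hopf lemma gives $V \geq cy$. By the maximum principle, $V \geq c\psi$ in the region, with a smaller $c > 0$. In particular $V(0,y,t) \geq \frac{c}{2} \, y \, t^{1/2}$ for $0 \leq y \leq t$. Now integrate in $y$.
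\end{proof}

\begin{lemma} \label{slowlemma}
For small $t > 0$ we have $\cC(t) \geq c \, t^{1/2}$, $m(t) > 0$ and $w(t) > 0$. As $t \downarrow 0$,
\begin{equation} \label{slow}
	M(t) = o(\cC(t)), \qquad \frac{\cC(Kt)}{\cC(t)} \to 1 \ \text{ for each fixed } K > 0,
\end{equation}
and, uniformly for $|x| \leq t$,
\begin{equation} \label{balance}
	u(x,t,0) = (\kappa + o(1)) x^2 - (1+o(1)) \, t^2 \cC(t) + U_t(x,t,0) .
\end{equation}
\end{lemma}
\begin{proof}
Let $\cS(t) = \sup_{s \geq t} (t/s) \, \cC(s)$. Then $\cC(4t) \leq 4\cS(t)$. Cutting the last integral in $E(t)$ into dyadic pieces gives $E(t) \leq t^{3/2} + C\cS(t)$.

At the points $(0,0,t)$ and $(0,t,t)$ we have
\begin{equation*}
	U_t \leq t^{-1} \nu(\{|y'| \leq 4t\}) \leq 64 \, t^2 \cC(4t) .
\end{equation*}
Subtract the expansions (\ref{expansion}) at these two points. The terms containing $\kappa$ cancel, so Lemma \ref{hopflemma} yields $c \, t^{5/2} \leq C t^2 (\cS(t) + t^{3/2})$. Thus for small $t$,
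\begin{equation} \label{Slower}
	\cS(t) \geq c \, t^{1/2}, \qquad E(t) \leq C \cS(t) .
\end{equation}

Since $u(0,t,0) = 0$, the expansion also gives $U_t(0,t,0) \leq C t^2 \cS(t)$. If $m(t) > 0$, then $w(2t) > 0$, and the monotonicity of $m$ and $w$ gives
\begin{equation*}
	U_t(0,t,0) \geq m(t) \int_0^t \frac{ds}{\sqrt{s^2 + w(2t)^2}} \geq m(t) \log \frac{t}{w(2t)} .
\end{equation*}
In view of (\ref{wsmall}), we conclude that
\begin{equation} \label{MS}
	M(t) = o(\cS(t)) .
\end{equation}

We claim that $\cS(t) = \cC(t)$ for small $t$. The function $\cC$ is bounded and continuous, so the supremum defining $\cS(t)$ is attained at some $s \geq t$. For this $s$ we have $\cS(s) = \cC(s)$, and (\ref{Slower}) gives $s \leq Ct^{1/2}$. Suppose that $s > t$. For $t < s' < s$,
\begin{equation*}
	\frac{s-s'}{s} \, \cC(s) \leq \cC(s) - \cC(s') \leq \frac{2 m(s) (s-s')}{(s')^3} .
\end{equation*}
Letting $s' \uparrow s$ gives $\cS(s) \leq 2M(s)$. For small $t$ this contradicts (\ref{MS}). So $s = t$, as claimed.

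Hence $\cC(t) \geq c \, t^{1/2}$. Since $m$ is monotone, this forces $m(t) > 0$, and therefore $w(t) > 0$. Also $t\cC'(t) = 2M(t) = o(\cC(t))$, which gives (\ref{slow}).

It remains to check that $E(t) = o(\cC(t))$, for then (\ref{balance}) follows from (\ref{expansion}). This is clear for the first two terms of $E(t)$. For the third, fix $\eta > 0$ and choose $s_0$ with $M \leq \eta \, \cC$ on $(0,s_0]$. Since $\cC(s) \leq (s/t) \, \cC(t)$ for $s \geq t$, the third term is at most $\eta \, \cC(t) + C(s_0) \, t^2$.
\end{proof}

\section{A priori estimates - Part II: The width of the contact set} \label{sec:partII}

\begin{thm} \label{widththm}
The function $w$ in (\ref{wdef}) satisfies (\ref{law}).
\end{thm}
\begin{proof}
Let
\begin{equation*}
	\ell(t) = \tfrac12 \log \frac{1}{\cC(t)} .
\end{equation*}
As $t \downarrow 0$ we have $\ell(t) \to \infty$. By (\ref{slow}), $\ell(Kt) - \ell(t) \to 0$ for each fixed $K > 0$. We shall evaluate (\ref{balance}) in three ways. Throughout, $\gamma,\eta \in (0,1/2)$ are fixed while $t \downarrow 0$, and the $o(1)$ terms may depend on them. \\

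\noindent \textit{Step 1: the edge of the contact set.} Take $x = w(t)$ in (\ref{balance}). The left-hand side vanishes and $U_t \geq 0$. So $w(t)^2 \leq C t^2 \cC(t)$, that is,
\begin{equation} \label{wupper}
	\log \frac{t}{w(t)} \geq \ell(t) - C .
\end{equation}

\noindent \textit{Step 2: the axis.} Taking $x = 0$ gives $U_t(0,t,0) = (1+o(1)) \, t^2 \cC(t)$. Keep only the part of $\nu$ with $|y'-t| \leq \gamma t$. It lies in $\{|x'| \leq w(2t)\}$, so
\begin{equation*}
	U_t(0,t,0) \geq m((1-\gamma)t) \int_{-\gamma t}^{\gamma t} \frac{ds}{\sqrt{s^2 + w(2t)^2}} .
\end{equation*}
Therefore
\begin{equation} \label{axis}
	2 \, m((1-\gamma)t) \, \log \frac{\gamma t}{w(2t)} \leq (1+o(1)) \, t^2 \cC(t) .
\end{equation}
By (\ref{wupper}), the logarithm here is at least $(1-o(1)) \ell(t)$. Rename $(1-\gamma)t$ as $t$, use (\ref{slow}), and then let $\gamma \downarrow 0$. We get
\begin{equation} \label{Mupper}
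	\limsup_{t \downarrow 0} \frac{2M(t) \ell(t)}{\cC(t)} \leq 1 .
\end{equation}

\noindent \textit{Step 3: an average across the axis.} Let $\rho = \eta \, t \, \cC(t)^{1/2}$, so that $\log(t/\rho) = \ell(t) + \log(1/\eta)$. Since $u \geq 0$ on $\Pi$, (\ref{balance}) gives
\begin{equation} \label{avglower}
	\frac{1}{\rho} \int_0^\rho U_t(x,t,0) \, dx \geq (1 - \kappa \eta^2 - o(1)) \, t^2 \cC(t) .
\end{equation}
We now bound the left-hand side from above. The part of $\nu$ with $|y'-t| > \gamma t$ contributes at most $8m(4t)/\gamma$. By (\ref{slow}) this is $o(t^2 \cC(t))$. For the remaining part, let
\begin{equation*}
	k(s) = \sup_{x' \in \R} \frac{1}{\rho} \int_0^\rho \frac{dx}{\sqrt{(x-x')^2 + s^2}} .
\end{equation*}
Then $k(s) \leq 1/|s|$ for all $s \neq 0$, and $k(s) \leq C \rho^{-1} \log(2\rho/|s|)$ for $0 < |s| \leq \rho$. So the remaining part contributes at most
\begin{equation*}
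	m((1+\gamma)t) \int_{-t}^{t} k(s) \, ds \leq m((1+\gamma)t) \left( 2 \log \frac{t}{\rho} + C \right) .
\end{equation*}
Comparing with (\ref{avglower}),
\begin{equation*}
	2 \, m((1+\gamma)t) \, \ell(t) \geq (1 - \kappa\eta^2 - o(1)) \, t^2 \cC(t) .
\end{equation*}
Rename $(1+\gamma)t$ as $t$ and let $\gamma,\eta \downarrow 0$. Together with (\ref{Mupper}) this proves
\begin{equation} \label{Mexact}
	2M(t) = (1+o(1)) \, \frac{\cC(t)}{\ell(t)} .
\end{equation}

\noindent \textit{Step 4: integration.} The function $\ell$ is locally Lipschitz for small $t > 0$, and $t\cC' = 2M$ almost everywhere. By (\ref{Mexact}),
\begin{equation*}
	-t \, \frac{d}{dt} \, \ell(t)^2 = \frac{2M(t) \ell(t)}{\cC(t)} = 1 + o(1) .
\end{equation*}
Hence $\ell(t)^2 = (1+o(1)) \log(1/t)$.

Finally, substitute (\ref{Mexact}) into (\ref{axis}). This gives
\begin{equation*}
	\log \frac{\gamma t}{w(2t)} \leq \frac{1+o(1)}{(1-\gamma)^2} \, \ell(t) .
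\end{equation*}
As $\gamma$ is arbitrary, $\log(t/w(t)) \leq (1+o(1)) \ell(t)$. Combining this with (\ref{wupper}), we obtain
\begin{equation*}
	\log \frac{t}{w(t)} = (1+o(1)) \, \ell(t) = (1+o(1)) \sqrt{\log(1/t)} . \qedhere
\end{equation*}
\end{proof}

\section{Proof of Theorem \ref{mainthm}} \label{sec:proof}

We identify $(x,y,z)$ with $(x_1,x_2,x_3)$. All functions on $\R^3$ are extended to $\R^n$ so as to be independent of $x_4,\ldots,x_n$. It is enough to describe the branch sets for $n = 3$, since in higher dimensions they are products with $\R^{n-3}$. We work in a small ball $B$ centered at the origin.

Let $\Gamma$ be the boundary of $\Lambda$ relative to $\Pi$, within $B$. Recall that $w$ is nondecreasing and that $w(t) > 0$ for $t > 0$. So $\Gamma$ consists of the origin and the four mirror images of the curve
\begin{equation*}
	\Gamma^+ = \{ (x,y,0) \in B : y > 0, \ w(y^-) \leq x \leq w(y) \} .
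\end{equation*}
This curve is connected and monotone, and hence has finite length. Every point of $\Gamma$ is a limit of interior points of $\Lambda$ and also of points of $\Pi \setminus \Lambda$.

\begin{proof}[Proof of Theorem \ref{mainthm} for cases (b) and (c)]
In case (b) take $\lambda = 0$ and $\bu = \{\pm u\}$. In case (c) take $\lambda > 0$ and $\bu = \{\pm \lambda u\}$. \\

\noindent \textit{Step 1: $\bu$ belongs to the stated class.} At a point of $\Pi \setminus \Lambda$, the two one-sided limits of $(u,Du)$ agree. At a point of $\Lambda$ they are $\pm(0,0,0,u_z)$. So the unordered pair $\{\pm(u,Du)\}$ has the same limit from both sides everywhere on $\Pi$. By Theorem \ref{regthm}, $\bu \in C^{1,\beta}$.

Off $\Lambda$, the functions $\pm u$ are smooth solutions of $\op{div} DF(Dv) = 0$. Near an interior point of $\Lambda$, the functions $\pm \op{sgn}(z) u$ are $C^1$ weak solutions, hence smooth. Thus $\B_{\bu} \subseteq \Gamma$. Away from $\Gamma$, the function $\bu$ is locally a pair of harmonic functions in case (b) and a pair of minimal graphs in case (c).

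In case (c), the $r$-neighborhood of $\Gamma$ has volume $O(r^2)$ and $\bu$ is Lipschitz. Cutting off in this neighborhood changes the first variation by $O(r)$. Hence the graph is stationary. Away from the branch points, the vertical component of the upward unit normal is a positive Jacobi field. So the immersion is stable there. \\

\noindent \textit{Step 2: $\B_{\bu} = \Gamma$.} Suppose that $\{\pm u\} = \{\pm u_1\}$ with $u_1 \in C^1$ in a ball $B'$ centered at a point of $\Gamma$. In each open half of $B'$, the function $u$ is a nonzero real analytic solution of an elliptic equation. So the set $\{u = 0, \ Du = 0\}$ has dimension at most one there, and does not disconnect the half ball. It follows that $u_1 = s_+ u$ in the upper half and $u_1 = s_- u$ in the lower half, for constant signs $s_\pm$.

Continuity at a point of $B' \cap \Pi \setminus \Lambda$ gives $s_+ = s_-$. By uniqueness for the Cauchy problem, $B'$ contains an interior point of $\Lambda$ at which $u_z \neq 0$. Continuity of $Du_1$ at that point gives $s_+ = -s_-$. This is a contradiction. \\

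\noindent \textit{Step 3: the frequency on $\Gamma^+$ is $3/2$.} Let $X_0 \in \Gamma^+$. As a branch point, it satisfies $u(X_0) = 0$ and $Du(X_0) = 0$. By the frequency theory of~\cite{SW,KW2}, summarized in~\cite[Section 2]{Kru}, the rescalings of $\bu$ at $X_0$ subconverge to a nonzero homogeneous function. Its degree is the frequency $\mathcal{N} \geq 3/2$ of $\bu$ at $X_0$. By (S3), the corresponding rescalings of $u$ subconverge to a nonzero $0$-solution $\varphi$ that is homogeneous of degree $\mathcal{N}$.

By Lemma \ref{monolemma}, $\varphi_x \geq 0 \geq \varphi_y$ on $\R^3$, and $\Lambda_\varphi$ contains a quadrant of $\Pi$. The functions $\varphi_x$ and $-\varphi_y$ are continuous, even in $z$, and homogeneous of degree $\mathcal{N}-1$. They are harmonic off $\Lambda_\varphi$ and vanish on it. Being nonnegative, both are multiples of the first Dirichlet eigenfunction of $S^2 \setminus \Lambda_\varphi$ (or of the upper hemisphere, if $\Lambda_\varphi = \Pi$). So they are linearly dependent.

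Consequently $\varphi$ depends only on $z$ and $e \cdot X$ for some unit vector $e \in \Pi$, and we may assume that $D_e \varphi \geq 0$. Since $\mathcal{N} > 1$, the function $D_e \varphi$ is not identically zero. The set $\Lambda_\varphi$ is either a half-plane or all of $\Pi$. In the second case $\varphi = c \, (e \cdot X) |z|$ with $c \neq 0$, which violates $\varphi_z \leq 0$ on $\Pi$. So $\Lambda_\varphi$ is a half-plane, and the first eigenfunction has degree $\mathcal{N} - 1 = 1/2$. \\

\noindent \textit{Step 4: conclusion.} By~\cite[Theorems 1.5 and 1.11]{Kru}, in classes (b) and (c) the branch set is a real analytic submanifold near any point whose frequency is a half-odd integer and is minimal among nearby branch points. Thus $\Gamma^+$ is a connected real analytic curve. If it contained a line segment, it would lie in a line, which Theorem \ref{widththm} excludes. Hence $w$ has no jumps. This proves (\ref{branchset}), and (\ref{law}) is Theorem \ref{widththm}.
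\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} for case (a)]
We use the following theorem of Stanbury~\cite{Sta}. If $\mathbf{v}$ is a multivalued $C^1$ function that is locally harmonic away from its branch set, then $D\mathbf{v}$ is locally Dirichlet energy minimizing and $\B_{D\mathbf{v}} = \B_{\mathbf{v}}$.

Apply this to the function $\mathbf{v} = \{\pm u\}$ from case (b), and shrink $B$. Then $\bu = \{\pm Du\}$ is Dirichlet energy minimizing and has the same branch set as $\mathbf{v}$. Its values lie in $\R^3 \times \{0\} \subseteq \R^n$, so we may take $m = 3$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
Suppose that near the origin $\B_{\bu}$ lies in a subanalytic set $A$ with $\dim A \leq n-2$. For almost every small $\xi \in \R^{n-3}$, the slice $A \cap (\Pi \times \{\xi\})$ is a planar subanalytic set of dimension at most one. It contains the points $(w(t),t)$ for all small $t > 0$.

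Near the origin, such a planar set is a finite union of arcs with Puiseux parametrizations~\cite{BM}. One of these arcs contains $(w(t_j),t_j)$ for a sequence $t_j \downarrow 0$. Since $w(t_j) > 0$, we get $w(t_j) = (c+o(1)) \, t_j^p$ for some $c > 0$ and some rational $p$. But (\ref{law}) says both that $w(t)/t \to 0$, which forces $p > 1$, and that $\log w(t) / \log t \to 1$, which forces $p = 1$. This is a contradiction.

Finally, let $n = 3$ and suppose that finitely many $C^{1,\tau}$ curves cover $\B_{\bu}$ near the origin. We may take the curves to be compact. One of them contains $(w(t_j),t_j,0)$ for a sequence $t_j \downarrow 0$. This curve passes through the origin and is tangent there to the $x_2$-axis. Hence $w(t_j) \leq C t_j^{1+\tau}$, again contradicting (\ref{law}).
\end{proof}

\begin{rmk}
The boundary values in Section~\ref{sec:construction} are not special. In place of $\cos y$ one may use any smooth, even, $2\pi$-periodic function that is nonconstant, nonincreasing on $[0,\pi]$, and bounded by one in absolute value. The proofs do not change. Each of the resulting one-parameter families $\{u_b\}$ therefore contains a member whose branch set is not subanalytic. The leading constant in (\ref{law}) is the same for all of them, and it is the same for the Laplace and minimal surface equations.
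\end{rmk}

\begin{thebibliography}{DMSV}

\bibitem[Alm]{Alm} F.~J. Almgren, Jr., \textit{Almgren's big regularity paper}, World Scientific, 2000.

\bibitem[ACS]{ACS} I.~Athanasopoulos, L.~Caffarelli and S.~Salsa, The structure of the free boundary for lower dimensional obstacle problems, \textit{Amer. J. Math.} 130 (2008).

\bibitem[BM]{BM} E.~Bierstone and P.~Milman, Semianalytic and subanalytic sets, \textit{Publ. Math. IH\'ES} 67 (1988).

\bibitem[Caf]{Caf} L.~Caffarelli, Further regularity for the Signorini problem, \textit{Comm. Partial Differential Equations} 4 (1979).

\bibitem[CH]{CH} J.~Chen and S.~He, Examples of $\mathbb{Z}/2$-harmonic 1-forms, arXiv:2609.18915.

\bibitem[CSV]{CSV} M.~Colombo, L.~Spolaor and B.~Velichkov, Direct epiperimetric inequalities for the thin obstacle problem and applications, \textit{Comm. Pure Appl. Math.} 73 (2020).

\bibitem[DMSV]{DMSV} C.~De Lellis, A.~Marchese, E.~Spadaro and D.~Valtorta, Rectifiability and upper Minkowski bounds for singularities of harmonic $Q$-valued maps, \textit{Comment. Math. Helv.} 93 (2018).

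\bibitem[DS]{DS} L.~Di Fazio and E.~Spadaro, Regularity of solutions to nonlinear thin and boundary obstacle problems, arXiv:2105.01005.

\bibitem[FJ]{FJ} X.~Fern\'andez-Real and Y.~Jhaveri, On the singular set in the thin obstacle problem: higher order blow-ups and the very thin obstacle problem, arXiv:1812.01515.

\bibitem[FiS]{FiS} A.~Figalli and J.~Serra, On the fine structure of the free boundary for the classical obstacle problem, \textit{Invent. Math.} 215 (2019).

\bibitem[FoS]{FoS} M.~Focardi and E.~Spadaro, How a minimal surface leaves a thin obstacle, arXiv:1804.02890.

\bibitem[FMM]{FMM} F.~Franceschini, R.~Mazzeo and P.~Minter, Minimal surfaces with stratified branching sets, arXiv:2603.27168.

\bibitem[FrS]{FrS} F.~Franceschini and O.~Savin, A note on the frequency gaps between integers in the thin obstacle problem, arXiv:2412.13425.

\bibitem[GP]{GP} N.~Garofalo and A.~Petrosyan, Some new monotonicity formulas and the singular set in the lower dimensional obstacle problem, \textit{Invent. Math.} 177 (2009).

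\bibitem[HV]{HV} M.~A. Herrero and J.~J.~L. Vel\'azquez, On the melting of ice balls, \textit{SIAM J. Math. Anal.} 28 (1997).

\bibitem[KS]{KS} D.~Kinderlehrer and G.~Stampacchia, \textit{An introduction to variational inequalities and their applications}, Academic Press, 1980.

\bibitem[Kru]{Kru} B.~Krummel, Constant frequency and the higher regularity of branch sets, arXiv:1410.7339.

\bibitem[KW1]{KW1} B.~Krummel and N.~Wickramasekera, Fine properties of branch point singularities: two-valued harmonic functions, arXiv:1311.0923.

\bibitem[KW2]{KW2} B.~Krummel and N.~Wickramasekera, Fine properties of branch point singularities: stationary two-valued graphs and stable minimal hypersurfaces near points of density $<3$, arXiv:2111.12246.

\bibitem[SW]{SW} L.~Simon and N.~Wickramasekera, A frequency function and singular set bounds for branched minimal immersions, \textit{Comm. Pure Appl. Math.} 69 (2016).

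\bibitem[Sta]{Sta} S.~Stanbury, Regularity of $Q$-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces, arXiv:2611.14409.

\bibitem[TW]{TW} C.~H. Taubes and Y.~Wu, Examples of singularity models for $\mathbb{Z}/2$ harmonic 1-forms and spinors in dimension three, arXiv:2001.00227.

\end{thebibliography}

\end{document}
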